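# Shared randomness and the quantum capacity of arbitrarily varying channels

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper concerns the transmission of quantum information through a channel that is partly controlled by a jammer. For classical messages, randomness shared by the sender and receiver can raise the capacity of such a channel from zero to a positive value. Ahlswede, Bjelaković, Boche, and Nötzel conjectured that shared randomness never raises the capacity for entanglement transmission when the jammer's choices are classical. We prove this conjecture in a stronger form: at block length $n$, shared randomness can be removed from any code at a cost of $O(\log n)$ qubits and $O(1/n)$ in fidelity, under arbitrary constraints on the jammer. We also consider jammers that feed the channel a $j$-dimensional quantum system at each use, possibly entangled across uses. Here shared randomness is unnecessary whenever the randomness-assisted capacity exceeds $\log j$. This threshold is optimal to within one qubit, as there is a channel whose capacity is at least $\log j-1$ with shared randomness and zero without it.

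## 1. Introduction

Communication under adversarial noise is a game with two sides. A sender and a receiver choose a code, and a jammer who knows the code chooses how the channel will behave. In the *arbitrarily varying channel* of Blackwell, Breiman, and Thomasian [BBT60], the jammer selects one member of a fixed family of channels at each use. If the sender and receiver share randomness that is hidden from the jammer, they can play a mixed strategy in this game, called a *random code*.

In the classical setting, mixed strategies can be essential. For *symmetrizable* channels the jammer can imitate the sender so well that the receiver cannot tell the true message from a forged one. The unassisted capacity is then zero, although the capacity of random codes may be positive [Eri85, CN88]. Ahlswede [Ahl78] proved a dichotomy: the unassisted capacity is either zero or equal to the capacity of random codes. When the jammer is subject to a cost constraint, intermediate values also occur [CN88].

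Ahlswede, Bjelaković, Boche, and Nötzel [ABBN13] developed the corresponding theory for sending entanglement through an arbitrarily varying quantum channel. They found a formula for the capacity $Q_{\mathrm{rand}}$ of random codes. They also proved that the unassisted capacity $Q_{\mathrm{det}}$ equals $Q_{\mathrm{rand}}$, provided that classical messages can be sent at a positive rate without assistance. They conjectured that this proviso is unnecessary, so that

$$Q_{\mathrm{det}}=Q_{\mathrm{rand}}$$

for every arbitrarily varying quantum channel. Boche and Nötzel [BN13, BN14] studied further how little shared randomness suffices. Boche, Deppe, Nötzel, and Winter [BDNW18] extended the formula and the dichotomy to jammers that supply a quantum input. As far as we know, the conjecture has remained open.

Related results are known for an adversary who may corrupt a bounded number of qudits. Leung and Smith [LS08] showed that a short secret key suffices to reach the hashing bound. Keyless approximate codes were obtained in [CGS05, BGG24, MTW25]. Those results use the structure of that particular error model.

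We prove the conjecture as a consequence of a one-shot theorem that assumes no structure. Suppose that the jammer chooses a channel from a finite set $S$, along with a state of a $j$-dimensional register. We show that every random code can be turned into an unassisted code with nearly the same fidelity, at a cost of

$$\log j+O(\log\log(4|S|j))$$

qubits. The terms $\log j$ and $\log\log|S|$ are both necessary. Because the dependence on $|S|$ is doubly logarithmic, the theorem also covers constrained jammers and jammers described by quantum circuits of subexponential size. For jammers with a quantum input it yields a threshold, $\log j$, above which the two capacities agree. We show by example that they can differ within one qubit of this threshold.

The proof starts from the method that Ghosh and Watrous [GW20] used for one-turn quantum refereed games with one classical player. They replace that player's mixed strategy by a short list of samples, following Althöfer [Alt94] and Lipton and Young [LY94]. The quantum opponent's best response is an eigenvalue, which they control by an operator tail bound and by comparison with a trace. We treat the code designer as the classical player and the jammer as the opponent.

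Sampling a random code down to a short list is also familiar in information theory [Ahl78, ABBN13], and [BDNW18] already uses an operator tail bound for this purpose. In those works the sender must then tell the receiver which entry of the list is in use, and this is the source of the proviso. Our contribution is a way to omit that step. Each entry of the list receives a public *tag*, which is a random pure state on a few qubits. The sender encodes the tag along with the message, and the receiver tries the decoders in turn until one returns its own tag.

A jammer who knew a classical tag might simply forge it. But a space of dimension $t$ holds exponentially many nearly orthogonal states. Once $t$ is large compared with $\log|S|$, most tags lie beyond the reach of every classical choice the jammer can make. Bounding an eigenvalue by a trace shows that a quantum input gains the jammer at most a factor of $j$. The abundance of nearly orthogonal states is the same phenomenon that underlies quantum fingerprinting and identification [BCWW01, Win04], and our decoder is a sequential decoder in the style of [GLM12, Sen12].

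## 2. Preliminaries

This section has four parts. The first fixes notation, and the second records a property of the entanglement fidelity. The third states two tail bounds. The last states a known coding theorem, which is needed only for the example in Section 5.

### Quantum information basics

All spaces are finite-dimensional, and $\log$ denotes the base-2 logarithm. Registers are written $\mathsf A,\mathsf B,\ldots$, and a *channel* is a completely positive, trace-preserving map. We write $\|\cdot\|_\diamond$ for the diamond norm and set $\mathrm{Ad}_W(X)=WXW^*$. Standard facts used without comment may be found in [Wat18].

### Entanglement fidelity

Let $|\phi_M\rangle=M^{-1/2}\sum_{i=0}^{M-1}|i\rangle|i\rangle$. If $\Lambda$ is a completely positive map on $M\times M$ matrices, with Kraus operators $\{G_a\}$, its *entanglement fidelity* is

$$F(\Lambda)=\langle\phi_M|(\mathrm{id}\otimes\Lambda)(|\phi_M\rangle\langle\phi_M|)|\phi_M\rangle=\frac1{M^2}\sum_a|\operatorname{Tr}G_a|^2 .$$

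This quantity is linear in $\Lambda$, and it lies in $[0,1]$ when $\Lambda$ does not increase the trace.

Call a random isometry $W:\mathbb C^m\to\mathbb C^M$ *balanced* if $\mathrm E(WW^*)=(m/M)I$.

**Lemma 1.** *If $W$ is balanced and $\Lambda$ is completely positive, then*

$$\mathrm E\,F(\mathrm{Ad}_{W^*}\circ\Lambda\circ\mathrm{Ad}_W)\ \ge\ F(\Lambda).$$

*Proof.* The map on the left has Kraus operators $W^*G_aW$. For each $a$, convexity gives

$$\mathrm E\,\Bigl|\frac{\operatorname{Tr}(G_aWW^*)}{m}\Bigr|^2\ge\Bigl|\frac{\operatorname{Tr}(G_a\,\mathrm E(WW^*))}{m}\Bigr|^2=\Bigl|\frac{\operatorname{Tr}G_a}{M}\Bigr|^2 .$$

Summing over $a$ proves the lemma. ∎

Taking $m=1$ and letting $W$ be a uniformly random standard basis vector, we obtain

$$\frac1M\sum_{k=0}^{M-1}\langle k|\Lambda(|k\rangle\langle k|)|k\rangle\ \ge\ F(\Lambda).\tag{1}$$

### Two tail bounds

The first bound follows from Theorem 5.1 of [Tro12] and Pinsker's inequality. It is used in this form in [GW20].

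**Theorem 2 (Tropp).** *Let $X_1,\dots,X_K$ be independent, identically distributed random $d\times d$ matrices with $0\le X_k\le I$ and $\lambda_{\min}(\mathrm E X_k)\ge f$, where $f\in[0,1]$. For every $\delta>0$,*

$$\Pr\Bigl(\lambda_{\min}\Bigl(\frac{X_1+\dots+X_K}{K}\Bigr)<f-\delta\Bigr)\le d\,e^{-2K\delta^2}.$$

The second bound is a standard property of random vectors. A proof appears in the appendix.

**Lemma 3.** *Let $|\psi\rangle$ be a uniformly random unit vector in $\mathbb C^t$, and let $\tau\ge0$ be a fixed operator with $\operatorname{Tr}\tau\le j$, where $j>0$. For every $\beta>0$,*

$$\Pr\bigl(\langle\psi|\tau|\psi\rangle>\beta\bigr)\le2e^{-\beta t/(2j)} .$$

### A one-shot coding theorem

**Theorem 4 (Dupuis, Berta, Wullschleger, and Renner).** *Let $\Lambda$ be a channel with input dimension $d$, let $\Lambda^c$ be a complementary channel, and let $\tau=(\mathrm{id}\otimes\Lambda^c)(|\phi_d\rangle\langle\phi_d|)$. Suppose that $\tau\le\kappa\,I\otimes\sigma$ for some density operator $\sigma$. For every $M\le d$ there are an encoding channel $\mathcal E$ and a decoding channel $\mathcal D$ for an $M$-dimensional system such that*

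$$F(\mathcal D\circ\Lambda\circ\mathcal E)\ge1-\sqrt{M\kappa}.$$

This is the usual coding consequence of the decoupling theorem in [DBWR14]. That theorem supplies an isometric encoding for which the joint state of the reference and the environment is within $\sqrt{M\kappa}$, in trace norm, of a product state with maximally mixed reference. The Fuchs–van de Graaf inequality and Uhlmann's theorem then supply the decoder.

## 3. Codes and capacities for jammed channels

We begin with a model of a single round of the game. It includes both classical and quantum jammers.

**Definition 5.** A *jammed channel* is a nonempty family $\mathcal N=\{\mathcal N_s:s\in S\}$ of channels from a pair of registers $(\mathsf A,\mathsf J)$ to a register $\mathsf B$. The dimension $j$ of $\mathsf J$ is its *jammer dimension*. A *strategy* is a pair $(s,\xi)$, where $s\in S$ and $\xi$ is a state of $\mathsf J$. It determines the channel

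$$\mathcal N_{s,\xi}(X)=\mathcal N_s(X\otimes\xi)$$

from the sender's register $\mathsf A$ to the receiver's register $\mathsf B$.

**Definition 6.** An *unassisted code* of dimension $M$ is a pair of channels $(\mathcal E,\mathcal D)$, where $\mathcal E$ maps an $M$-dimensional register to $\mathsf A$ and $\mathcal D$ maps $\mathsf B$ to an $M$-dimensional register. A *random code* of dimension $M$ is a Borel probability measure $\mu$ on such pairs. The *value* of $\mu$ is

$$\omega(\mu)=\inf_{s,\xi}\ \mathrm E_{(\mathcal E,\mathcal D)\sim\mu}\,F(\mathcal D\circ\mathcal N_{s,\xi}\circ\mathcal E).$$

The value of an unassisted code is the value of the measure concentrated on it.

Unassisted codes are called *deterministic* in [ABBN13]. As in that paper, the encoder is an arbitrary channel, so the sender may use private randomness. The jammer knows the code completely.

**Definition 7.** Let $(\mathcal N^{(n)})_{n\ge1}$ be a sequence of jammed channels. A rate $\gamma$ is *achievable* if there are codes for $\mathcal N^{(n)}$ whose values tend to 1 and whose dimensions $M_n$ satisfy $\liminf_n(\log M_n)/n\ge\gamma$. The supremum of the achievable rates is denoted $Q_{\mathrm{det}}$ for unassisted codes and $Q_{\mathrm{rand}}$ for random codes.

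The main examples are built from a single jammed channel $\mathcal N$ by setting

$$\mathcal N^{(n)}=\{\mathcal N_{s_1}\otimes\dots\otimes\mathcal N_{s_n}:(s_1,\dots,s_n)\in S_n\},\tag{2}$$

where $S_n\subseteq S^n$ is nonempty. The jammer may prepare any joint state of its $n$ registers. The sequence is *unconstrained* if $S_n=S^n$ for all $n$. When we speak of the capacities of $\mathcal N$, we mean those of the unconstrained sequence.

Three points connect these definitions with earlier work.

- We always have $Q_{\mathrm{det}}\le Q_{\mathrm{rand}}$.
- The case $j=1$ is the arbitrarily varying quantum channel of [ABBN13], in which $S$ may be infinite. That paper proves
$$Q_{\mathrm{rand}}=\lim_{n\to\infty}\frac1n\max_\rho\inf_{\Lambda\in\operatorname{conv}(\mathcal N)}I_c(\rho,\Lambda^{\otimes n}),\tag{3}$$
where $I_c$ is the coherent information.
- The case $|S|=1$ is the fully quantum arbitrarily varying channel of [BDNW18].

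Infinite families will be handled by approximation. A *$\delta$-net* for a jammed channel is a finite set $S'\subseteq S$ such that each $s\in S$ has some $s'\in S'$ with $\|\mathcal N_s-\mathcal N_{s'}\|_\diamond\le\delta$. Restricting the jammer to a $\delta$-net cannot lower the value of a code, and it raises the value by at most $\delta$.

**Proposition 8.** *Let $a$ and $b$ be the dimensions of $(\mathsf A,\mathsf J)$ and $\mathsf B$. For every $\delta\in(0,1]$, the family (2) has a $\delta$-net of size at most $(6n/\delta)^{na^2b^2}$.*

*Proof.* The channels $\mathcal N_s$ lie in the diamond-norm unit ball of a real vector space of dimension $a^2b^2$. Let $\eta=\delta/(2n)$. By the usual volume argument, this ball is covered by at most $(3/\eta)^{a^2b^2}$ balls of radius $\eta$. Assign each $s\in S$ to one ball containing $\mathcal N_s$, so that each element of $S_n$ determines a sequence of $n$ balls.

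Two elements with the same sequence give product channels at distance at most $2\eta n=\delta$. We may therefore form the net by choosing one element of $S_n$ for each sequence that occurs. ∎

## 4. Removing shared randomness

In this section we prove the one-shot theorem and deduce the conjecture. There are three lemmas. The first replaces a random code by a list, the second shows that random tags cannot be forged, and the third combines the decoders on the list. They are assembled in Theorem 12.

Throughout the first two lemmas, $\mathcal N$ is a jammed channel with $S$ finite and jammer dimension $j$, and $\mu$ is a random code of dimension $M$ with $\omega(\mu)\ge f\ge0$. The first lemma is the sampling argument of [GW20] and [BDNW18], applied to random subcodes.

**Lemma 9.** *Let $\delta>0$ and $K\ge\ln(2|S|j)/(2\delta^2)$. Draw codes $(\mathcal E_k,\mathcal D_k)\sim\mu$ and identically distributed balanced isometries $W_k:\mathbb C^m\to\mathbb C^M$, for $k=1,\dots,K$, all independently. Define*

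$$F_k(s,\xi)=F\bigl(\mathrm{Ad}_{W_k^*}\circ\mathcal D_k\circ\mathcal N_{s,\xi}\circ\mathcal E_k\circ\mathrm{Ad}_{W_k}\bigr).$$

*With probability at least $1/2$, every strategy $(s,\xi)$ satisfies*

$$\frac1K\sum_{k=1}^KF_k(s,\xi)\ge f-\delta.\tag{4}$$

*Proof.* Fix $s$. The function $\xi\mapsto F_k(s,\xi)$ is linear and takes values in $[0,1]$ on states. Hence there is a $j\times j$ matrix $X_k$, with $0\le X_k\le I$, such that $F_k(s,\xi)=\operatorname{Tr}(X_k\xi)$. The matrices $X_1,\dots,X_K$ are independent and identically distributed.

For a fixed $\xi$, first average over $W_k$ using Lemma 1, and then average over the code. This gives $\mathrm E\,F_k(s,\xi)\ge\omega(\mu)\ge f$. As $\xi$ is arbitrary, $\lambda_{\min}(\mathrm EX_k)\ge f$.

For this $s$, inequality (4) fails for some $\xi$ exactly when the average of the $X_k$ has an eigenvalue below $f-\delta$. By Theorem 2, that event has probability at most $je^{-2K\delta^2}\le1/(2|S|)$. A union bound over $s$ completes the proof. ∎

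Next we specify the isometries. Fix a positive integer $t\le M$ and let $m=\lfloor M/t\rfloor$. Number the standard basis of $\mathbb C^t\otimes\mathbb C^m$ by $0,\dots,tm-1$. For $r\in\{0,\dots,M-1\}$, define the isometry

$$V_r:\mathbb C^t\otimes\mathbb C^m\to\mathbb C^M,\qquad V_r|i\rangle=|(i+r)\bmod M\rangle .$$

A *random tagging* is the isometry

$$W=V_r\,(|\psi\rangle\otimes I_m),$$

where $r$ is uniform and $|\psi\rangle$, the tag, is an independent uniformly random unit vector in $\mathbb C^t$. The shift $r$ is needed only because $t$ may not divide $M$. A random tagging is balanced, since

$$\mathrm E(WW^*)=\frac1t\,\mathrm E(V_rV_r^*)=\frac1t\cdot\frac{tm}{M}\,I=\frac mM\,I .$$

Suppose that the sender uses entry $k$ of the list, on a maximally mixed message. The probability that decoder $l$ finds its own tag is then

$$p_{k,l}(s,\xi)=\operatorname{Tr}\Bigl[W_lW_l^*\,\bigl(\mathcal D_l\circ\mathcal N_{s,\xi}\circ\mathcal E_k\bigr)\bigl(W_kW_k^*/m\bigr)\Bigr].$$

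**Lemma 10.** *Draw codes $(\mathcal E_k,\mathcal D_k)\sim\mu$ and random taggings $W_k$, for $k=1,\dots,K$, all independently. With probability at least $3/4$, every strategy $(s,\xi)$ and every pair $k\ne l$ satisfy*

$$p_{k,l}(s,\xi)\le\beta,\qquad\text{where}\quad\beta=\frac{2j\ln(8K^2|S|)}{t}.\tag{5}$$

*Proof.* Fix $s$ and $k\ne l$, and write $W_l=V_{r_l}(|\psi_l\rangle\otimes I_m)$. We remove the dependence on $\xi$ by replacing it with the identity operator. Define

$$Y=\mathcal D_l\Bigl(\mathcal N_s\bigl(\mathcal E_k(W_kW_k^*/m)\otimes I_j\bigr)\Bigr),\qquad\tau=\operatorname{Tr}_{\mathbb C^m}\bigl(V_{r_l}^*YV_{r_l}\bigr).$$

The operator $Y$ is positive semidefinite with trace $j$, so $\tau\ge0$ and $\operatorname{Tr}\tau\le j$. Every state satisfies $\xi\le I_j$, and all of the maps involved are positive. Therefore

$$\sup_\xi\,p_{k,l}(s,\xi)\le\operatorname{Tr}(W_lW_l^*Y)=\langle\psi_l|\tau|\psi_l\rangle .$$

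The operator $\tau$ is determined by $s$, $\mathcal E_k$, $W_k$, $\mathcal D_l$, and $r_l$. Because $k\ne l$, it is independent of $|\psi_l\rangle$. Conditioning on $\tau$ and applying Lemma 3 gives

$$\Pr\bigl(\langle\psi_l|\tau|\psi_l\rangle>\beta\bigr)\le2e^{-\beta t/(2j)}=\frac1{4K^2|S|}.$$

There are fewer than $K^2|S|$ choices of $(k,l,s)$, so a union bound proves the lemma. ∎

The receiver has only one copy of $\mathsf B$, and trying the wrong decoder could damage it. The last lemma shows that the damage is small when the wrong decoders rarely accept.

**Lemma 11.** *Let $\mathcal D_1,\dots,\mathcal D_K$ be channels from $\mathsf B$ to an $M$-dimensional register, let $W_1,\dots,W_K:\mathbb C^m\to\mathbb C^M$ be isometries, and let $\mathcal C_l=\mathrm{Ad}_{W_l^*}\circ\mathcal D_l$. There is a channel $\mathcal D$ from $\mathsf B$ to an $m$-dimensional register with the following property. For every $k$, and every state $\sigma$ of $(\mathsf R,\mathsf B)$ with $\mathsf R$ of dimension $m$,*

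$$\sqrt{\langle\phi_m|(\mathrm{id}\otimes\mathcal D)(\sigma)|\phi_m\rangle}\ \ge\ \sqrt{\langle\phi_m|(\mathrm{id}\otimes\mathcal C_k)(\sigma)|\phi_m\rangle}\ -\sum_{l<k}\sqrt{\operatorname{Tr}\mathcal C_l(\sigma_{\mathsf B})}.$$

*Proof.* Let $\mathsf Z$ be an ancillary register of dimension $M^2$, initialized to $|0\rangle$. By Stinespring's theorem, each $\mathcal D_l$ can be implemented by applying a unitary $U_l$ from $(\mathsf B,\mathsf Z)$ to $(\mathsf M,\mathsf H)$ and discarding $\mathsf H$. Here $\mathsf M$ has dimension $M$ and $\mathsf H$ has dimension $M\dim(\mathsf B)$. Define projections on $(\mathsf B,\mathsf Z)$ by

$$\Pi_l=U_l^*\,(W_lW_l^*\otimes I_{\mathsf H})\,U_l .$$

The channel $\mathcal D$ performs the measurements $\{\Pi_l,I-\Pi_l\}$ in the order $l=1,\dots,K$. At the first $l$ for which the outcome is $\Pi_l$, it applies $U_l$, applies $W_l^*$ to $\mathsf M$, discards $\mathsf H$, and stops. If no such outcome occurs, it outputs a fixed state.

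Let $v$ be a purification of $\sigma$, tensored with $|0\rangle_{\mathsf Z}$. Identity operators on unaffected registers are omitted below. We have $\|\Pi_lv\|^2=\operatorname{Tr}\mathcal C_l(\sigma_{\mathsf B})$. Set

$$v_k=(I-\Pi_{k-1})\cdots(I-\Pi_1)v .$$

The telescoping identity

$$v-v_k=\sum_{l<k}(I-\Pi_{k-1})\cdots(I-\Pi_{l+1})\,\Pi_lv$$

shows that $\|v-v_k\|\le\sum_{l<k}\|\Pi_lv\|$.

Now let $T=\langle\phi_m|\,W_k^*\,U_k$, where $\langle\phi_m|$ acts on $\mathsf R$ and the output of $W_k^*$. This operator is a contraction, it satisfies $T\Pi_k=T$, and

$$\|Tv\|^2=\langle\phi_m|(\mathrm{id}\otimes\mathcal C_k)(\sigma)|\phi_m\rangle .$$

The branch in which $\mathcal D$ stops at step $k$ contributes $\|T\Pi_kv_k\|^2=\|Tv_k\|^2$ to $\langle\phi_m|(\mathrm{id}\otimes\mathcal D)(\sigma)|\phi_m\rangle$. The other branches contribute nonnegative amounts. The lemma follows from $\|Tv_k\|\ge\|Tv\|-\|v-v_k\|$. ∎

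**Theorem 12.** *There is an absolute constant $c$ for which the following holds. Let $\mathcal N$ be a jammed channel with $S$ finite and jammer dimension $j$. Let $\delta\in(0,1)$ and $L=\ln(2|S|j)$. Suppose that $\mathcal N$ has a random code of dimension $M$ and value $f$. For every integer $t$ with*

$$c\,j\,L^3\,\delta^{-7}\le t\le M,$$

*there is an unassisted code for $\mathcal N$ of dimension $\lfloor M/t\rfloor$ and value at least $f-2\delta$.*

*Proof.* Let $m=\lfloor M/t\rfloor$ and $K=\lceil L/(2\delta^2)\rceil$. Since $L\ge\ln2$, we have $K=O(L/\delta^2)$ and $\ln(8K^2|S|)=O(L/\delta)$. We can therefore choose $c$ so that the hypothesis on $t$ implies

$$t\ge\frac{8jK^2\ln(8K^2|S|)}{\delta^2}.$$

For the number $\beta$ in (5), this says that $2K\sqrt\beta\le\delta$.

Draw $K$ codes and $K$ random taggings independently. By Lemmas 9 and 10, conditions (4) and (5) hold together with probability at least $1/4$. Fix an outcome for which both hold. These choices become part of the public description of the code.

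Define the encoder

$$\mathcal E=\frac1K\sum_{k=1}^K\mathcal E_k\circ\mathrm{Ad}_{W_k},$$

and let $\mathcal D$ be the decoder given by Lemma 11. Thus the sender chooses $k$ privately, and the receiver is not told its value.

Consider any strategy $(s,\xi)$, and let

$$\sigma_k=\bigl(\mathrm{id}\otimes(\mathcal N_{s,\xi}\circ\mathcal E_k\circ\mathrm{Ad}_{W_k})\bigr)(|\phi_m\rangle\langle\phi_m|),\qquad g_k=\langle\phi_m|(\mathrm{id}\otimes\mathcal D)(\sigma_k)|\phi_m\rangle .$$

When Lemma 11 is applied to $\sigma_k$, the first term on the right is $\sqrt{F_k(s,\xi)}$, and the terms of the sum are $\sqrt{p_{k,l}(s,\xi)}$. By (5),

$$\sqrt{F_k(s,\xi)}-\sqrt{g_k}\le K\sqrt\beta\le\delta/2 .$$

Both square roots are at most 1, so $F_k(s,\xi)-g_k\le\delta$. Linearity and (4) now give

$$F(\mathcal D\circ\mathcal N_{s,\xi}\circ\mathcal E)=\frac1K\sum_{k=1}^Kg_k\ge\frac1K\sum_{k=1}^KF_k(s,\xi)-\delta\ge f-2\delta .$$

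The strategy was arbitrary, so the theorem follows. ∎

Passing to sequences, we obtain the following general comparison of the two capacities.

**Corollary 13.** *Suppose that $\mathcal N^{(n)}$ has jammer dimension $j_n$ and a $(1/n)$-net of size $\nu_n$, where $\log\log(2\nu_n)=o(n)$. If $\lambda=\limsup_n(\log j_n)/n$ is finite, then*

$$Q_{\mathrm{det}}\ge Q_{\mathrm{rand}}-\lambda .$$

*Proof.* It suffices to consider a rate $\gamma>\lambda$ that is achievable by random codes, of dimensions $M_n$. Apply Theorem 12 to the net, with $\delta=1/n$ and with $t=t_n$ the smallest integer allowed by the lower bound. Here $L=\ln(2\nu_nj_n)$ satisfies $\log L=o(n)$, so

$$\log t_n\le\log j_n+o(n)\le\lambda n+o(n).$$

In particular, $t_n\le M_n$ for large $n$, and the resulting unassisted codes have rate at least $\gamma-\lambda$. Their values against the full family are at most $3/n$ below those of the random codes, and hence tend to 1. ∎

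We can now prove the conjecture.

**Theorem 14.** *Let $\mathcal N$ be an arbitrarily varying quantum channel, meaning that $j=1$ and $S$ is arbitrary. Let $\mathcal N^{(n)}$ be given by (2), for any nonempty sets $S_n\subseteq S^n$.*

1. *For all sufficiently large $n$, if $\mathcal N^{(n)}$ has a random code of dimension $M\ge n^{11}$ and value $f$, then it has an unassisted code of dimension $\lfloor M/n^{11}\rfloor$ and value at least $f-3/n$.*
2. *The capacities satisfy $Q_{\mathrm{det}}=Q_{\mathrm{rand}}$. In the unconstrained case, both are given by formula (3).*

*Proof.* By Proposition 8, $\mathcal N^{(n)}$ has a $(1/n)$-net of size $\exp(O(n\log n))$. Apply Theorem 12 to this net with $\delta=1/n$. The required lower bound on $t$ is $O(n^{10}\log^3n)$, so $t=n^{11}$ is allowed for large $n$. Returning from the net to the full family costs a further $1/n$ in value. This proves the first statement. The second follows from Corollary 13 with $\lambda=0$. ∎

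The first statement holds for every $f$, so it also applies to codes whose error is a fixed constant.

Corollary 13 does not require the jammer to act on different channel uses separately. For example, let $\mathcal N^{(n)}$ be any family of channels on $n$ qubits that have circuits of size $g(n)=2^{o(n)}$ over a fixed finite gate set. There are at most $2^{O((g+n)\log(g+n))}$ such circuits. Hence $Q_{\mathrm{det}}=Q_{\mathrm{rand}}$ for this family too, even though the jammer may interact coherently with the entire transmission.

## 5. Jammers with a quantum input

We now allow $j>1$. Corollary 13 then bounds the loss in rate by $\log j$. In the unconstrained case, any positive rate that remains can be used to recover the loss. This last step is Ahlswede's elimination argument, in the form used in [ABBN13, BDNW18], and we include it for completeness.

**Theorem 15.** *Let $\mathcal N$ be a jammed channel with jammer dimension $j$. If $Q_{\mathrm{rand}}>\log j$, then $Q_{\mathrm{det}}=Q_{\mathrm{rand}}$.*

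*Proof.* Proposition 8 and Corollary 13 give $Q_{\mathrm{det}}\ge Q_{\mathrm{rand}}-\log j>0$. Let $\gamma$ be any rate achievable by random codes. Divide $n$ channel uses into a first block of length $n_0=\lceil\sqrt n\rceil$ and a second block of length $n_1=n-n_0$.

For the first block, choose an unassisted code of dimension $K=2^{\Omega(\sqrt n)}$ and value $1-o(1)$. For the second, choose a random code of rate at least $\gamma-o(1)$ and value $1-o(1)$.

Apply Lemma 9 to this random code and a $(1/n)$-net for the second block, taking $W_k=I$ and $\delta=1/n$. The lemma requires only polynomially many samples, so our $K$ is large enough when $n$ is large. We obtain codes $(\mathcal E_k,\mathcal D_k)$, for $k=1,\dots,K$, whose average fidelity is $1-o(1)$ against every strategy for the second block.

The new code works as follows. The sender chooses $k$ uniformly, encodes the $k$th basis state in the first block, and encodes the message with $\mathcal E_k$ in the second. The receiver decodes the first block and measures it in the standard basis, obtaining $k'$. The receiver then applies $\mathcal D_{k'}$ to the second block.

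Fix a strategy for all $n$ uses. Consider the experiment in which the second block is decoded using the true index $k$, and its output and reference are then measured to test for the maximally entangled state. This test and the measurement of $k'$ act on different registers. Each of their marginal distributions depends only on the jammer's reduced strategy for the corresponding block, even if the jammer's state is entangled across the blocks.

By (1), the probability that $k'\ne k$ is $o(1)$. By our choice of the list, the probability that the test fails is $o(1)$. Both bounds are uniform over strategies. The experiment agrees with the actual decoder whenever $k'=k$, so a union bound shows that the new code has value $1-o(1)$. Its rate is at least $\gamma-o(1)$. ∎

It remains to show that some threshold of this kind is needed. Let $\mathsf A$ and $\mathsf J$ both have dimension $j\ge2$, let $\mathsf B=(\mathsf A,\mathsf J)$, and let $\Sigma$ be the operator that swaps the two registers. The *shuffle channel* is the jammed channel with $|S|=1$ given by

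$$\mathcal S(X)=\tfrac12X+\tfrac12\,\Sigma X\Sigma .$$

It delivers both inputs to the receiver, in a random order.

**Proposition 16.** *For every $n\ge1$, the jammed channel $\mathcal S^{\otimes n}$ has these two properties.*

1. *Every unassisted code of dimension $M\ge2$ has value at most $3/4$.*
2. *For every $M\le j^n$, some random code of dimension $M$ has value at least $1-\sqrt{M(2/j)^n}$.*

*Proof.* The first statement is the usual symmetrization argument. Let $(\mathcal E,\mathcal D)$ have dimension $M\ge2$ and value $f$. Put $\rho_k=\mathcal E(|k\rangle\langle k|)$ and

$$q(i\mid k,l)=\langle i|\,\mathcal D\bigl(\mathcal S^{\otimes n}(\rho_k\otimes\rho_l)\bigr)|i\rangle .$$

The jammer may play $\xi=\rho_l$. By (1), the average of $q(k\mid k,l)$ over all pairs $(k,l)$ is therefore at least $f$.

Swapping all $n$ pairs of input registers leaves the output of $\mathcal S^{\otimes n}$ unchanged, so $q(i\mid k,l)=q(i\mid l,k)$. For $k\ne l$ it follows that

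$$q(k\mid k,l)+q(l\mid l,k)=q(k\mid k,l)+q(l\mid k,l)\le1 .$$

Averaging over all pairs gives $f\le\frac12+\frac1{2M}\le\frac34$.

For the second statement, we use a min-max argument, as is done for quantum jammers in [CYB25]. Each code determines a Hermitian operator $X$ on the jammer's registers, such that its fidelity against $\xi$ is $\operatorname{Tr}(X\xi)$. The set $\mathcal X$ of these operators is compact, and every point of its convex hull comes from a random code. The min-max theorem gives

$$\max_{X\in\operatorname{conv}(\mathcal X)}\ \min_\xi\operatorname{Tr}(X\xi)=\min_\xi\ \max_{X\in\mathcal X}\operatorname{Tr}(X\xi).$$

It is therefore enough to find a suitable code for each fixed $\xi$.

Purify $\xi$ by a vector $|\zeta\rangle$ on the jammer's registers and a further register $\mathsf Y$. For $u\in\{0,1\}^n$, let $\Sigma_u$ swap the input pairs at the positions where $u$ has a 1. The channel $\mathcal S^{\otimes n}(\,\cdot\otimes\xi)$ has the isometric dilation

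$$|a\rangle\ \mapsto\ 2^{-n/2}\sum_{u\in\{0,1\}^n}|u\rangle_{\mathsf P}\otimes\Sigma_u\bigl(|a\rangle|\zeta\rangle\bigr),$$

whose environment is $(\mathsf P,\mathsf Y)$.

Let $\tau$ be the operator in Theorem 4 for this dilation. Conditioned on any $u$, the unitary $\Sigma_u$ acts only on registers that are traced out. Dephasing $\mathsf P$ in $\tau$ therefore produces

$$\frac{I}{j^n}\otimes\frac{I_{\mathsf P}}{2^n}\otimes\zeta_{\mathsf Y},$$

where $\zeta_{\mathsf Y}$ is the reduced state of $\mathsf Y$. By the pinching inequality, $\tau$ is at most $2^n$ times this operator. Theorem 4 thus applies with $\kappa=(2/j)^n$, and it gives the required code. ∎

**Corollary 17.** *The shuffle channel has $Q_{\mathrm{det}}=0$ and $Q_{\mathrm{rand}}\ge\log j-1$. Thus, for each $j\ge3$, the two capacities differ, and the threshold in Theorem 15 cannot be lowered by more than one qubit.*

This separation depends on the jammer's ability to entangle different channel uses. A jammer restricted to product states is described by the family $\{\mathcal S(\,\cdot\otimes\xi)\}_\xi$, which has jammer dimension 1. Theorem 14 shows that the unassisted capacity of that family is at least $\log j-1$.

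**Remark 18.** Proposition 16 with $n=1$ also shows that the factor $t$ in Theorem 12 must grow with both $j$ and $\log|S|$. Take $\delta=0.04$, and consider the shuffle channel on registers of a large dimension $d$. It has a random code of dimension $\lfloor d/800\rfloor$ and value at least $0.95$, while no unassisted code of dimension at least 2 has value above $0.75$. Hence $t=\Omega(j)$ is necessary.

Next, replace the jammer's quantum input by a classical choice from a $0.1$-net of unit vectors in $\mathbb C^d$. Such a net exists with $|S|\le21^{2d}$. The random code keeps its value, and every unassisted code of dimension at least 2 has value at most $0.85$. Hence $t=\Omega(\log|S|)$ is necessary even when $j=1$.

## 6. Conclusion

Shared randomness does not increase the entanglement transmission capacity of any arbitrarily varying quantum channel, with or without constraints on the jammer. For a quantum jammer of dimension $j$, it can help only when the randomness-assisted capacity is at most $\log j$.

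Two questions remain. One is whether the threshold $\log j$ is exact for each $j$, and in particular whether a jammer holding one qubit per channel use can separate the two capacities. The other concerns the dependence of $t$ on $\log|S|$, which is cubic in Theorem 12 and only linear in Remark 18.

## Appendix A. A tail bound for random unit vectors

Here we prove Lemma 3. For a fixed unit vector $|v\rangle\in\mathbb C^t$ and a uniformly random unit vector $|\psi\rangle$, the standard moment formula gives

$$\mathrm E\,|\langle v|\psi\rangle|^{2r}=\frac{r!\,(t-1)!}{(t+r-1)!}\le\frac{r!}{t^r}$$

for every integer $r\ge0$. Expanding the exponential, we obtain

$$\mathrm E\exp\Bigl(\frac t2\,|\langle v|\psi\rangle|^2\Bigr)\le\sum_{r\ge0}2^{-r}=2 .$$

Every density operator $\rho$ is a mixture of pure states. By convexity of the exponential, it follows that

$$\mathrm E\exp\Bigl(\frac t2\,\langle\psi|\rho|\psi\rangle\Bigr)\le2 .$$

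The lemma is trivial if $\tau=0$. Otherwise, set $\rho=\tau/\operatorname{Tr}\tau$. Then $\langle\psi|\tau|\psi\rangle\le j\langle\psi|\rho|\psi\rangle$, and Markov's inequality yields

$$\Pr\bigl(\langle\psi|\tau|\psi\rangle>\beta\bigr)\le\Pr\bigl(\langle\psi|\rho|\psi\rangle>\beta/j\bigr)\le2e^{-\beta t/(2j)}.\qquad∎$$
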